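\documentclass[10pt]{amsart}
\usepackage{amscd}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rmks}{Remarks}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Tor}{Tor}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\h}[1]{\widehat{#1}}

\begin{document}
\title[Sheafiness and almost mathematics]{Sheafiness of Noetherian Tate rings via almost mathematics}
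\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every Noetherian Banach algebra over a complete nonarchimedean field $K$ is sheafy if and only if the residue field of $K$ is uncountable. Over fields such as $\mathbb{Q}_p$ and $\mathbb{C}_p$ we construct a non-sheafy algebra with multiplicative norm, and prove that it is Noetherian by almost mathematics modulo $\pi$. The same condition on the residue field decides whether Hilbert's basis theorem holds for almost Noetherian rings.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a field $K$, of any characteristic, which is complete for a non-trivial nonarchimedean absolute value. We write $R$ for its valuation ring, $\m$ for the maximal ideal and $k$ for the residue field, and we choose $\pi\in\m\setminus\{0\}$. All Banach algebras below are commutative. In particular, they are complete Tate rings in the sense of Huber.

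We compare the following properties of a Banach $K$-algebra $A$:
\begin{enumerate}[(i)]
\item $A$ is \emph{Noetherian} as an abstract ring.
\item $A$ is \emph{strongly Noetherian}: $A\langle T_1,\dots,T_n\rangle$ is Noetherian for all $n\geq 0$.
\item $A$ is \emph{sheafy}: the structure presheaf on $\Spa(A,A^+)$ is a sheaf, so that $A$ defines an adic space.
\end{enumerate}
The theory of adic spaces of finite type rests on Huber's theorem that (ii) implies (iii) \cite[Theorem 2.2]{Huber}. That theorem leaves open whether the word `strongly' can be omitted. The answer turns out to depend on the cardinality of $k$.

\begin{thm}\label{Main}
The following are equivalent:
\begin{enumerate}[(i)]
\item The residue field $k$ is uncountable.
\item Every Noetherian Banach $K$-algebra is sheafy.
\item Every Noetherian Banach $K$-algebra whose norm is multiplicative is sheafy.
\end{enumerate}
\end{thm}

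Here finite fields count as countable. So the answer is positive over $\mathbb{C}((t))$, and negative over $\mathbb{Q}_p$, $\mathbb{C}_p$ and $\mathbb{F}_p((t))$. The positive half is not a consequence of Huber's theorem: in the appendix we give, for every $K$, a one-dimensional Noetherian domain which is not strongly Noetherian.

Huber's criterion was extended to non-analytic Huber rings by Zavyalov \cite{Zsheafy}, again under a hypothesis on all the rings $A\langle T_1,\dots,T_n\rangle$. The other standard criterion, stable uniformity, is due to Buzzard--Verberkmoes \cite{BV} and Mihara \cite{Mihara} and involves all rational localizations of $A$. These two papers also contain non-sheafy examples, with no Noetherian condition on the complete ring. The closest earlier work is that of Fujiwara--Gabber--Kato \cite{FGK}, who relate the Noetherianity of $A$ to bounds on $\pi$-torsion over a ring of definition. As far as we know, the failure of Hilbert's basis theorem for Tate rings goes back to an example in \cite[section 8.3]{FGK} whose underlying ring is a field. We have not been able to check that example. We therefore claim no priority for this failure as such, nor for the bare existence of a non-sheafy Noetherian ring, should it follow from there. A field with multiplicative norm is strongly Noetherian, so such an example says nothing about condition (iii) of Theorem \ref{Main}.

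Sheafiness comes down to showing that ideals such as $(T-f)$ are closed in Tate algebras over the rational localizations of $A$. In Huber's setting this is automatic, because these Tate algebras are Noetherian. Under our hypotheses they need not be. For a counterexample we face the opposite difficulty: we must prove that a large and irregular Banach algebra is Noetherian, by a method which does not apply equally well after adding variables.

We take our approach to both problems from Bode's work on Auslander regularity \cite{Bode}. His idea is to pass to an integral model, where convergent series reduce to polynomials modulo $\pi$, to ask for finiteness there only up to small torsion, and to lift the result to $K$ by completeness. In particular, if the model is almost Noetherian modulo $\pi$, then the Banach algebra is Noetherian. Whether this kind of finiteness survives the adjunction of a variable was not known. The question is raised in \cite[Warning 2.7.9]{Zalmost}, it is assumed as a hypothesis in \cite[section 4]{Bode}, and it is answered under an additional assumption in \cite{Zhang}. We settle it on the way.

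\begin{thm}\label{Basis}
Let $K$ be densely valued. If $k$ is uncountable, then $\A[T]$ is almost left Noetherian for every almost left Noetherian $R$-algebra $\A$. If $k$ is countable, this fails for a commutative $R/\pi$-algebra $\A$.
\end{thm}

The proof of the first half also applies to finiteness up to \emph{bounded} torsion, and in that form it gives the positive half of Theorem \ref{Main}. The negative halves of both theorems come from one example.

\begin{thm}\label{Example}
Let $K$ be densely valued with countable residue field. There is a Banach $K$-algebra $A$ with multiplicative norm and unit ball $A^\circ$ such that:
\begin{enumerate}[(i)]
\item $A^\circ/\pi$ is almost Noetherian, and hence $A$ is Noetherian.
\item $A\langle T_0,T_1,T_2\rangle$ is not Noetherian.
\item The structure presheaf on $\Spa(A,A^+)$ is not a sheaf, for any choice of $A^+$.
\end{enumerate}
\end{thm}

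Some of our tools are classical. Specializing at uncountably many scalars is a device of Amitsur \cite{Amitsur}, used by Bell \cite{Bell} to study Noetherianity under field extension. Cutting out Noetherian subrings by derivations goes back to Ferrand--Raynaud \cite{FR}, and Noetherian rings with infinitely many prescribed singularities were built by Hochster \cite{Hochster}. In our example each fixed element detects the $n$th singularity only up to a torsion exponent tending to $0$, while a generic line detects it with an exponent tending to infinity.

The sections are arranged as follows.

In section 2, we recall the finiteness conditions that we use, Bode's lifting argument, and the reduction of sheafiness to Laurent coverings.

In section 3, we prove a basis theorem up to torsion by Lagrange interpolation. We deduce the positive halves of Theorems \ref{Main} and \ref{Basis}.

In section 4, we prove Theorem \ref{Example} and deduce the negative halves. The appendix contains the one-dimensional example mentioned above.

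\section{Background on almost mathematics and adic spaces}

\subsection{Finiteness up to torsion}
Let $\A$ be an $R$-algebra, not necessarily commutative. Modules and ideals are left modules and left ideals. Whenever the word `almost' is used, $K$ is assumed to be densely valued, so that $\m^2=\m$.

\begin{defn}
Let $\epsilon\in R$. An $\A$-module $N$ is \textbf{$\epsilon$-finite} if $\epsilon N$ is contained in a finitely generated submodule of $N$.
\begin{enumerate}[(i)]
\item $N$ is \textbf{almost finitely generated} if it is $\epsilon$-finite for every $\epsilon\in\m$. We call $\A$ \textbf{almost Noetherian} if each of its ideals has this property.
\item $N$ is \textbf{weakly finitely generated} if it is $\pi^e$-finite for some $e\geq0$. We call $\A$ \textbf{weakly Noetherian} if each of its ideals has this property.
\end{enumerate}
\end{defn}

For commutative rings, the second notion is that of an $S$-Noetherian ring \cite{AD} with $S=\{\pi^e\}_{e\geq 0}$. It corresponds to the pseudo-adhesive rings of \cite{FGK}.

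\begin{lem}\label{permanence}
Let $\A$ be almost (resp. weakly) Noetherian. Then so is every quotient ring of $\A$, and every submodule of a finitely generated $\A$-module is almost (resp. weakly) finitely generated. In particular, the $\pi$-power torsion of a finitely generated $\A$-module is killed by a single power of $\pi$.
\end{lem}
\begin{proof}
A quotient of an $\epsilon$-finite module is $\epsilon$-finite, and an extension of an $\epsilon$-finite module by a $\delta$-finite module is $\epsilon\delta$-finite. The first two claims follow by induction on the number of generators. For the last claim, the torsion submodule is $\pi^e$-finite for some $e$, and finitely many torsion elements are killed by a common power of $\pi$.
\end{proof}

We use two standard facts about Banach algebras. First, every ideal of a Noetherian Banach algebra is closed \cite[3.7.2, Proposition 2]{BGR}. Second, let $A$ have unit ball $\A$, and let $x_1,\dots,x_r\in\A$ generate a closed ideal $I$ of $A$. The open mapping theorem then gives $e\geq 0$ with
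\begin{equation}\label{openmapping}
\pi^e(I\cap\A)\subseteq \sum_i\A x_i.
\end{equation}

\begin{lem}\label{weakball}
The unit ball $\A$ of a Noetherian Banach $K$-algebra $A$ is weakly Noetherian.
\end{lem}
\begin{proof}
Given an ideal $J\subseteq\A$, choose $x_1,\dots,x_r\in J$ generating the closed ideal $JA$, and apply \eqref{openmapping}.
\end{proof}

In the other direction, we have Bode's lifting result. It is stated in mixed characteristic in \cite{Bode}, so we include the short argument.

\begin{prop}[{\cite[Lemma 2.8 and Proposition 2.10]{Bode}}]\label{lift}
Let $\A$ be a $\pi$-adically complete, $\pi$-torsionfree $R$-algebra. If $\A/\pi$ is almost Noetherian, then $A=\A\otimes_RK$ is Noetherian.
\end{prop}
\begin{proof}
Let $I$ be an ideal of $A$ and $J=I\cap\A$. As $J\cap\pi\A=\pi J$, the module $J/\pi J$ is an ideal of $\A/\pi$. Fix $\epsilon\in\m$ with $|\epsilon|>|\pi|$. There are $x_1,\dots,x_r\in J$ with
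\[
\epsilon J\subseteq\sum_i\A x_i+(\pi/\epsilon)\cdot\epsilon J.
\]
Iterating and using completeness gives $\epsilon J\subseteq\sum\A x_i$. Hence the $x_i$ generate $I$.
\end{proof}

\subsection{Laurent coverings}
Let $A$ be a Banach $K$-algebra with unit ball $\A$, and let $f_1,\dots,f_n,g\in A$ generate the unit ideal. The corresponding \emph{rational localization} of $A$ is
\begin{equation}\label{ratloc}
B=\h{\B}\otimes_RK,\qquad \B=\A[f_1/g,\dots,f_n/g]\subseteq A[1/g],
\end{equation}
where the hat denotes $\pi$-adic completion. Equivalently, $B$ is the quotient of $A\langle T_1,\dots,T_n\rangle$ by the \emph{closure} of the ideal $(gT_i-f_i)_i$. It does not depend on $A^+$. For $f\in B$, the covering by $\{|f|\leq1\}$ and $\{|f|\geq1\}$ has \v{C}ech complex
\begin{equation}\label{laurent}
0\to B\to B\langle f\rangle\oplus B\langle f^{-1}\rangle\to B\langle f,f^{-1}\rangle\to0 .
\end{equation}
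The last map is always surjective, so \eqref{laurent} is exact if $A$ is sheafy. We use the following standard converse.

\begin{prop}[{\cite[Proposition 2.4.21]{KL}}]\label{KLred}
Suppose that \eqref{laurent} is exact for every rational localization $B$ of $A$ and every $f\in B$. Then, for any $A^+$, the structure presheaf on $\Spa(A,A^+)$ is a sheaf and is acyclic on rational subsets.
\end{prop}

An element of a Banach algebra is \emph{bounded below} if multiplication by it is injective with closed image. The next lemma is also standard, compare \cite[Lecture 1]{Kedlaya}.

\begin{lem}\label{laurentlem}
Let $B$ be a Banach $K$-algebra and $f\in B$.
\begin{enumerate}[(i)]
\item If $T-f$ and $1-fT$ are bounded below in $B\langle T\rangle$, and $T-f$ is bounded below in $B\langle T^{\pm1}\rangle$, then \eqref{laurent} is exact.
\item If \eqref{laurent} is exact, then $T-f$ and $1-fT$ are bounded below in $B\langle T\rangle$.
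\end{enumerate}
\end{lem}
\begin{proof}
(i) Consider the commutative diagram
\[
\begin{CD}
0@>>>B\langle T\rangle\oplus B\langle T^{-1}\rangle@>{x-T^{-1}y}>>B\langle T^{\pm1}\rangle\\
@VVV @VV{(T-f,\,1-fT^{-1})}V @VV{T-f}V\\
B@>>>B\langle T\rangle\oplus B\langle T^{-1}\rangle@>{x-y}>>B\langle T^{\pm1}\rangle .
\end{CD}
\]
Both rows are short exact sequences, and the vertical maps are injective with closed image. So the cokernels form a short exact sequence, and this sequence is \eqref{laurent}.

(ii) Put $B_1=B\langle f\rangle$ and $B_2=B\langle f^{-1}\rangle$. The map $B\to B_1\oplus B_2$ is injective with closed image, hence a topological embedding. The same is then true of $B\langle T\rangle\to B_1\langle T\rangle\oplus B_2\langle T\rangle$, so it suffices to prove the claim over $B_1$ and $B_2$.

If $h$ is power-bounded, it lies in an open bounded $R$-subalgebra $\C$. The polynomials $T-h$ and $1-hT$ are non-zero-divisors in every $(\C/\pi^N)[T]$, so they are bounded below. Over $B_1$ we take $h=f$. Over $B_2$ we take $h=f^{-1}$ and use $T-f=-f(1-hT)$ and $1-fT=-f(T-h)$.
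\end{proof}

\section{Polynomial rings over an uncountable residue field}

\subsection{A basis theorem up to torsion}
Hilbert's argument cancels leading coefficients one at a time. If each cancellation costs a factor $\epsilon$, the total loss grows with the degree of the polynomial. We avoid this by correcting a polynomial at many points at once.

Call a family of central elements of $\A$ \emph{separated} if the difference of any two members is a unit. For an ideal $I\subseteq\A[T]$ and a central element $c$, let $I(c)\subseteq\A$ be the image of $I$ under $T\mapsto c$. This is again an ideal.

\begin{lem}\label{interpolation}
Let $I_0\subseteq I$ be ideals of $\A[T]$, with $I_0$ finitely generated. Let $\epsilon\in R$, and suppose that $\epsilon I(c)\subseteq I_0(c)$ for all $c$ in an infinite separated family $C$. Then there is a submodule $J$ of a finite free $\A$-module with the following property: if $J$ is $\delta$-finite, then $I$ is $\epsilon\delta$-finite.
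\end{lem}
\begin{proof}
Let $g_1,\dots,g_r$ generate $I_0$, and choose $d\geq1$ bounding their degrees. For a finite subfamily $F\subseteq C$, put $p_F=\prod_{c\in F}(T-c)$. Define
\[
J=\{y\in\A[T]:\ \deg y<d\ \text{ and }\ p_Fy\in I\text{ for some }F\}.
\]
The condition $p_Fy\in I$ is preserved when $F$ is enlarged, so $J$ is a submodule of $\A[T]_{<d}\cong\A^d$. Suppose that $\delta J\subseteq J_0$ with $J_0\subseteq J$ finitely generated, and choose $F_0$ with $p_{F_0}J_0\subseteq I$.

Let $x\in I$, and choose $F\supseteq F_0$ with $|F|>\deg x$. For each $c\in F$, the element $\epsilon x(c)$ is a linear combination of the $g_j(c)$. By Lagrange interpolation there are $y_j\in\A[T]$ of degree $<|F|$ such that $\epsilon x-\sum y_jg_j$ vanishes at every $c\in F$. This polynomial has degree $<|F|+d$, so
\[
\epsilon x-\sum_jy_jg_j=p_Fy\qquad\text{with }\deg y<d.
\]
The left-hand side lies in $I$, whence $y\in J$. Since $p_{F_0}$ divides $p_F$, we obtain
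\[
\epsilon\delta x\in I_0+\A[T]\,p_{F_0}J_0 .
\]
This is a finitely generated ideal contained in $I$, and it does not depend on $x$.
\end{proof}

\begin{thm}\label{hilbert}
Suppose that $\A$ contains an uncountable separated family. If $\A$ is almost (resp. weakly) Noetherian, then so is $\A[T_1,\dots,T_n]$ for every $n$.
\end{thm}
\begin{proof}
The hypothesis passes to polynomial rings, so we may take $n=1$. Let $C$ be the given family.

Suppose that $\A$ is almost Noetherian, and that some ideal of $\A[T]$ is not $\eta$-finite, where $\eta\in\m$. In this ideal we can choose $x_1,x_2,\dots$ with
\[
\eta x_{j+1}\notin I_j:=(x_1,\dots,x_j)\qquad\text{for all }j.
\]
Then $I=\bigcup_j I_j$ is not $\eta$-finite. Choose $\epsilon\in\m$ with $\eta\in\epsilon^2R$. For each $c\in C$ the ideal $I(c)=\bigcup_jI_j(c)$ is $\epsilon$-finite, so $\epsilon I(c)\subseteq I_j(c)$ for some $j$ depending on $c$. As $C$ is uncountable, a single $j$ works for infinitely many $c$. Lemmas \ref{interpolation} and \ref{permanence} show that $I$ is $\epsilon^2$-finite, a contradiction.

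Now suppose that $\A$ is weakly Noetherian and that some ideal of $\A[T]$ is not weakly finitely generated. This time choose the $x_j$ with $\pi^jx_{j+1}\notin I_j$. Then $I=\bigcup_j I_j$ is not weakly finitely generated. For each $c\in C$ we have $\pi^jI(c)\subseteq I_j(c)$ for all large $j$, and again a single $j$ works for infinitely many $c$. The same two lemmas give a contradiction.
\end{proof}

If $k$ is uncountable, a set of representatives of $k$ in $R$ gives an uncountable separated family in every $R$-algebra. This proves the first half of Theorem \ref{Basis}. Together with Proposition \ref{lift}, it has the following consequence.

\begin{cor}
Let $k$ be uncountable, and let $\A$ be a commutative, $\pi$-adically complete, $\pi$-torsionfree $R$-algebra. If $\A/\pi$ is almost Noetherian, then $\A\otimes_RK$ is strongly Noetherian.
\end{cor}

We also recover a polynomial form of a theorem of Kiehl \cite[Satz 5.1]{Kiehl}, which is needed in section 4. There is no condition on $k$ here.

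\begin{cor}\label{kiehl}
Let $V\supseteq R$ be a valuation ring extending $R$, with the same value group. Then $V[x_1,\dots,x_m]$ is almost Noetherian.
\end{cor}
\begin{proof}
Let $V'$ be the valuation ring of the Gauss norm in uncountably many indeterminates over $V$. It is faithfully flat over $V$, and the indeterminates form a separated family. An ideal $J\subseteq V'$ satisfies $\epsilon J\subseteq aV'$ for any $a\in J$ with $|a|\geq|\epsilon|\sup|J|$, so $V'$ is almost Noetherian. By Theorem \ref{hilbert}, so is $V'[x]=V'[x_1,\dots,x_m]$.

Given an ideal $I\subseteq V[x]$ and $\epsilon\in\m$, we thus find a finitely generated $I_0\subseteq I$ with $\epsilon I\subseteq I_0V'[x]$. By faithful flatness, $\epsilon I\subseteq I_0$.
\end{proof}

\subsection{Sheafiness}
\begin{thm}\label{sheafy}
Let $k$ be uncountable, and let $A$ be a Noetherian Banach $K$-algebra. For any $A^+$, the structure presheaf on $\Spa(A,A^+)$ is a sheaf and is acyclic on rational subsets.
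\end{thm}
\begin{proof}
Let $\A$ be the unit ball of $A$. By Lemma \ref{weakball} and Theorem \ref{hilbert}, every finitely generated commutative $\A$-algebra is weakly Noetherian.

Let $B=\h\B\otimes_RK$ be a rational localization as in \eqref{ratloc}, and let $f\in B$. Adding a topologically nilpotent element to $f$ changes neither $\{|f|\leq1\}$ nor $\{|f|\geq1\}$. We may therefore assume that $f$ comes from $\B\otimes_RK$, say $\pi^sf\in\B$. Let $(\Q,g)$ be one of the pairs
\[
\big(\B[T],\ \pi^s(T-f)\big),\qquad\big(\B[T],\ \pi^s(1-fT)\big),\qquad\big(\B[T^{\pm1}],\ \pi^s(T-f)\big).
\]
In each case $\Q$ is $\pi$-torsionfree and weakly Noetherian, and $g$ is a non-zero-divisor in $\Q$. By Lemma \ref{permanence}, the $\pi$-power torsion of $\Q/g\Q$ is killed by some $\pi^e$.

Suppose that $gx=\pi^Ny$ with $x,y\in\Q$ and $N\geq e$. Then $y$ is torsion modulo $g$, so $\pi^ey=gz$ for some $z\in\Q$. Cancelling $g$ gives $x=\pi^{N-e}z$. Thus
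\[
gx\in\pi^N\Q\ \Longrightarrow\ x\in\pi^{N-e}\Q .
\]
This estimate passes to the completion, so $g$ is bounded below in $\h\Q\otimes_RK$. Now apply Lemma \ref{laurentlem}.(i) and Proposition \ref{KLred}.
\end{proof}

\section{Example: an almost Noetherian model which is not sheafy}

Throughout subsections 4.1--4.3, $K$ is densely valued and $k$ is countable.

\subsection{The construction}
Let $\OO$ be the valuation ring of the Gauss norm on $K(t_1,t_2,\dots)$. Its maximal ideal is $\m\OO$, and its residue field $\kappa=k(t_1,t_2,\dots)$ is countably infinite. Let $\OO'$ be the valuation ring of an algebraic closure of $K(t_1,t_2,\dots)$, for some extension of the absolute value. Put
\[
\PP=\OO[u,v,w,y],
\]
equipped with the Gauss norm. By Corollary \ref{kiehl}, $\PP$ is almost Noetherian. A bar denotes reduction modulo $\m$. Each element of $\PP$ involves only finitely many of the $t_n$, and the derivations $\partial/\partial t_n$ preserve $\PP$.

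Since $\kappa$ is countable, we can choose $b_1,b_2,\ldots\in\PP$ whose reductions are precisely the non-zero elements of $\kappa[u,v,w,y]$. This is our only use of countability. Choose also $\epsilon_n\in\m$ with $|\epsilon_n|>|\pi|$ and $|\epsilon_n|\to1$. For each $n\geq1$ we now make the following choices, in this order.
\begin{enumerate}[(a)]
\item Let $f_n\in\OO[u,v,w]$ be $u$ times the product of those $b_j(u,v,w,t_n)$, $j\leq n$, whose reduction is non-zero. Then $\bar f_n\neq0$.
\item Choose $c_n,c_n',s_n,s_n'\in\OO$ such that $s_n-c_n$ and $s_n'-c_n'$ are units, and such that $f_n(u,c_nu,c_n'u)$ and $f_n(u,s_nu,s_n'u)$ have non-zero reduction. This is possible as $\kappa$ is infinite.
\item Choose a root $u_n\in\OO'$ of $f_n(u,s_nu,s_n'u)-\epsilon_n$ with $|u_n|<1$. It exists because the reduction of this polynomial is non-zero and vanishes at $0$. As $u$ divides $f_n$, the root $u_n$ divides $\epsilon_n$, so $|u_n|>|\pi|$.
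\item Choose $M_n\geq 1$ with $|u_n|^{M_n}<|\pi|^n$.
\end{enumerate}
Define
\[
\bh_n=\big(y-t_n,\ (v-c_nu)^{M_n},\ (w-c_n'u)^{M_n},\ f_n-\epsilon_n\big),\qquad H_n=\PP/(\bh_n).
\]

\begin{lem}\label{Hflat}
The sequence $\bh_n$ is regular, and $H_n$ is $\pi$-torsionfree.
\end{lem}
\begin{proof}
The first three entries form a regular sequence whose quotient $E$ is a free $\OO$-module. The only associated prime of $E/\m E$ is $(v-\bar c_nu,\,w-\bar c_n'u)$, and by (b) it does not contain $\bar f_n$. Hence multiplication by $f_n-\epsilon_n$ is injective on $E/\m E$. Every element of $E$ is a scalar multiple of one with non-zero reduction, so this multiplication is an isometry of $E$. It is therefore injective with torsionfree cokernel.
\end{proof}

Let $\partial_n:\PP\to H_n$ be the composite of $\partial/\partial t_n$ with the projection. These maps assemble to an $R$-linear derivation
\[
\partial=(\partial_n)_n:\PP\to H:=\bigoplus_{n\geq1}H_n .
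\]
We define subrings of $\PP$ by
\[
\B=\ker\partial,\qquad\B_m=\ker\partial_1\cap\dots\cap\ker\partial_m .
\]
They contain $R[u,v,w,y]$. The map $\partial$ is $\B$-linear, and $\PP/\B$ and $\PP/\B_m$ are $\pi$-torsionfree by Lemma \ref{Hflat}. Our algebra is
\[
A=\h\B\otimes_RK.
\]
Since $\B\cap\pi^N\PP=\pi^N\B$, it is a closed subalgebra of the Tate algebra $\h\PP\otimes_RK$. So its norm is multiplicative, $A^\circ=\h\B$ and $A^\circ/\pi=\B/\pi$.

\begin{lem}\label{onto}
The map $\partial$ is surjective. More precisely, if $q_m=\prod_{j\leq m}(y-t_j)$, then $\partial(q_m\PP)$ contains $H_1\oplus\dots\oplus H_m$.
\end{lem}
\begin{proof}
Let $n\leq m$ and $h\in\PP$. Choose a finite set $S$ of indices with $n\notin S$, containing all other indices $j$ such that $j\leq m$ or $t_j$ occurs in $h$. The elements $t_n-t_j$ with $j\in S$ are units of $\OO$, so we may put
\[
a=(t_n-y)\,h\prod_{j\in S}\Big(\frac{y-t_j}{t_n-t_j}\Big)^2\in q_m\PP .
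\]
As $y=t_n$ in $H_n$, the element $\partial_na$ is the class of $h$. For $j\in S$ we have $\partial_ja=0$, because $(y-t_j)^2$ divides $a$. The remaining $t_j$ do not occur in $a$.
\end{proof}

\subsection{Almost Noetherianity modulo $\pi$}
We first treat finitely many of the conditions $\partial_n=0$.

\begin{lem}\label{Bm}
The ring $\B_m$ is almost Noetherian for every $m$.
\end{lem}
\begin{proof}
Write $q=q_m$. We have $q^2\PP\subseteq\B_m$, and Lemma \ref{onto} shows that $\B_m\to\PP/q\PP$ is surjective.

Let $J\subseteq\B_m$ be an ideal and $\epsilon\in\m$. As $\PP$ is almost Noetherian, there is a finitely generated ideal $J_0\subseteq J$ with $\epsilon J\subseteq J_0\PP$. The module $J_0\PP/q^2J_0\PP$ is an extension of two finitely generated $\PP/q\PP$-modules, on each of which the $\B_m$-submodules are just the $\PP$-submodules. So every $\B_m$-submodule of it is almost finitely generated. Applying this to the image of $\epsilon J$, we find $x_1,\dots,x_r\in J$ with
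\[
\epsilon^2J\subseteq\sum_i\B_mx_i+q^2J_0\PP\subseteq\sum_i\B_mx_i+J_0 .\qedhere
\]
\end{proof}

The remaining conditions are almost invisible modulo any fixed element of norm one.

\begin{lem}\label{thin}
Let $b\in\PP$ with $|b|=1$. For all large $n$, the kernel and the cokernel of multiplication by $b$ on $H_n/\pi$ are killed by $\epsilon_n$.
\end{lem}
\begin{proof}
Write $b=b_j+\varpi a$ with $\varpi\in\m$ and $a\in\PP$. Take $n\geq j$ so large that $t_n$ does not occur in $b_j$ and $|\epsilon_n|>|\varpi|$. Then $b_j(u,v,w,t_n)$ has non-zero reduction, so it divides $f_n$. Thus $b_jb'=\epsilon_n$ in $H_n$ for some $b'$, and
\[
bb'=\epsilon_n\big(1+(\varpi/\epsilon_n)ab'\big).
\]
Elements of $\m$ are nilpotent modulo $\pi$, so the bracket is a unit of $H_n/\pi$. Hence $b$ divides $\epsilon_n$ in $H_n/\pi$, which implies the claim.
\end{proof}

\begin{lem}\label{modb}
If $b\in\B$ and $|b|=1$, then $\B/(\pi,b)$ is almost Noetherian.
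\end{lem}
\begin{proof}
Let $\epsilon\in\m$. Choose $m$ such that Lemma \ref{thin} applies and $|\epsilon_n|\geq|\epsilon|$ for all $n>m$. Lemmas \ref{Hflat} and \ref{onto} give an exact sequence of $\B$-modules
\[
0\to\B/\pi\to\B_m/\pi\to\bigoplus_{n>m}H_n/\pi\to0 .
\]
By the snake lemma for multiplication by $b$, the ring homomorphism
\[
\psi:\C:=\B/(\pi,b)\to\C_m:=\B_m/(\pi,b)
\]
has kernel and cokernel killed by $\epsilon$.

Let $J\subseteq\C$ be an ideal. By Lemma \ref{Bm}, there is a finitely generated ideal $J_0\subseteq J$ with $\epsilon\psi(J)\subseteq\psi(J_0)\C_m$. Since $\epsilon\C_m\subseteq\psi(\C)$, we get $\epsilon^2\psi(J)\subseteq\psi(J_0)$. Since $\epsilon\ker\psi=0$, we get $\epsilon^3J\subseteq J_0$. As $\epsilon$ was arbitrary, $J$ is almost finitely generated.
\end{proof}

\begin{prop}\label{almostB}
The ring $\B/\pi$ is almost Noetherian, and $A$ is Noetherian.
\end{prop}
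\begin{proof}
Let $J\subseteq\B$ be an ideal containing $\pi$, and let $\epsilon\in\m\setminus\{0\}$. Choose $a\in J$ with $|a|\geq|\epsilon|\sup|J|$, and write $a=\lambda b$ with $\lambda\in R$ and $|b|=1$. Since $\PP/\B$ is torsionfree, $b$ lies in $\B$ and
\[
J'=(\epsilon/\lambda)J
\]
is an ideal of $\B$. It is isomorphic to $J$ as a module, and it contains $\epsilon b$ and $\epsilon\pi$. By Lemma \ref{modb}, there is a finitely generated $J_0\subseteq J'$ with $\epsilon J'\subseteq J_0+(\pi,b)$. Therefore
\[
\epsilon^2J'\subseteq J_0+(\epsilon\pi,\epsilon b)\subseteq J',
\]
and $J$ is $\epsilon^2$-finite. This proves the first claim. The second follows from Proposition \ref{lift}.
\end{proof}

\subsection{An ideal which is not closed}
Write $\bT=(T_0,T_1,T_2)$, and consider
\[
\bg=(uT_0-\pi,\ uT_1-v,\ uT_2-w),
\]
a sequence in $\B[\bT]$. It corresponds to the rational subset $\{|\pi|,|v|,|w|\leq|u|\}$. The last two entries eliminate $v$ and $w$, so $\bg$ is a regular sequence in $\PP[\bT]$, with $\pi$-torsionfree quotient
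\[
\D=\PP[\bT]/(\bg)\cong\OO[u,y,\bT]/(uT_0-\pi).
\]

\begin{lem}\label{Torclass}
There is an element $\zeta_n\in\Tor_1^\PP(H_n,\D)$ which is killed by a power of $\pi$, and such that
\[
\pi^n\zeta_n\notin\bigcap_{N\geq0}\pi^N\Tor_1^\PP(H_n,\D).
\]
\end{lem}
\begin{proof}
Write $M=M_n$. By Lemma \ref{Hflat}, the Tor group is the Koszul homology $\mathrm{H}_1(\bh_n;\D)$. Put $a_1=(T_1-c_n)^M$ and $a_2=(T_2-c_n')^M$. In $\D$ we have
\[
\bh_n=(y-t_n,\ u^Ma_1,\ u^Ma_2,\ f_n-\epsilon_n).
\]
Hence $(0,a_2,-a_1,0)\in\D^4$ is a cycle, and we let $\zeta_n$ be its class. Multiplying this cycle by $u^M$ gives a boundary. As $u$ divides $\pi$ in $\D$, it follows that $\pi^M\zeta_n=0$.

Define an $\OO$-algebra homomorphism $\D\to\OO'$ by
\[
u\mapsto u_n,\qquad y\mapsto t_n,\qquad T_0\mapsto\pi/u_n,\qquad T_1\mapsto s_n,\qquad T_2\mapsto s_n'.
\]
This makes sense by (c). It sends $y-t_n$ and $f_n-\epsilon_n$ to zero, and by (b) it sends $a_1$ and $a_2$ to units. So it maps the ideal $(\bh_n)$ into $u_n^M\OO'$. All coordinates of a boundary lie in $(\bh_n)$. Taking the second coordinate of a cycle thus defines an $R$-linear map
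\[
\phi_n:\mathrm{H}_1(\bh_n;\D)\to\OO'/u_n^M\OO',
\]
and $\phi_n(\zeta_n)$ is a unit. By (d), $\phi_n(\pi^n\zeta_n)\neq0$. On the other hand, the target of $\phi_n$ is killed by $\pi^N$ for large $N$.
\end{proof}

\begin{prop}\label{notclosed}
The ideal generated by $\bg$ in $A\langle\bT\rangle$ is not closed.
\end{prop}
\begin{proof}
Put $\Q=\B[\bT]$. By Lemma \ref{onto}, we have an exact sequence of $\Q$-modules
\[
0\to\Q\to\PP[\bT]\to H[\bT]\to0 .
\]
Take Koszul homology with respect to $\bg$. As $\bg$ is regular in $\PP[\bT]$, we have $\mathrm{H}_1(\bg;\PP[\bT])=0$ and $\mathrm{H}_1(\bg;H_n[\bT])=\Tor_1^\PP(H_n,\D)$. We obtain an exact sequence
\[
0\to\tau\to\Q/(\bg)\to\D,\qquad\tau=\bigoplus_n\Tor_1^\PP(H_n,\D).
\]
Since $\D$ is torsionfree, $\tau\cap\pi^N(\Q/(\bg))=\pi^N\tau$ for all $N$.

Suppose that the ideal is closed. The unit ball of $A\langle\bT\rangle$ is $\h\Q$, so \eqref{openmapping} gives $n\geq1$ with
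\[
\pi^n\big((\bg)A\langle\bT\rangle\cap\h\Q\big)\subseteq(\bg)\h\Q .
\]
Let $z\in\Q$ represent $\zeta_n\in\tau$. As $\zeta_n$ is torsion, $z$ lies in $(\bg)A\langle\bT\rangle$, whence $\pi^nz\in(\bg)\h\Q$. But $\h\Q/\pi^N=\Q/\pi^N$, so $\pi^nz\in(\bg)\Q+\pi^N\Q$ for every $N$. Thus $\pi^n\zeta_n\in\pi^N\tau$ for every $N$. Projecting to the $n$th summand contradicts Lemma \ref{Torclass}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{Example}]
Part (i) is Proposition \ref{almostB}. Part (ii) follows from Proposition \ref{notclosed}, as all ideals of a Noetherian Banach algebra are closed.

For (iii), suppose that $A$ is sheafy. Then \eqref{laurent} is exact for all rational localizations of $A$. By Lemma \ref{laurentlem}.(ii), the ideal $(1-(u/\pi)T_0)$ is closed in $A\langle T_0\rangle$, so
\[
A_1=A\langle T_0\rangle/(uT_0-\pi)
\]
is a rational localization of $A$. The element $u$ is a unit in $A_1$. Applying the lemma twice more, we see that
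\[
A_2=A_1\langle T_1\rangle/(T_1-v/u)\qquad\text{and}\qquad A_3=A_2\langle T_2\rangle/(T_2-w/u)
\]
are quotients by closed ideals.

If $I$ is a closed finitely generated ideal of a Banach algebra $B$, then the open mapping theorem gives $(B/I)\langle T\rangle=B\langle T\rangle/IB\langle T\rangle$. Hence $(\bg)A\langle\bT\rangle$ is the kernel of the continuous map $A\langle\bT\rangle\to A_3$, and so it is closed. This contradicts Proposition \ref{notclosed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Theorem \ref{sheafy} shows that (i) implies (ii), and (ii) trivially implies (iii). Suppose that $k$ is countable. The completed algebraic closure of $K$ is densely valued and still has countable residue field. Theorem \ref{Example}, applied over that field, gives a Banach $K$-algebra violating (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Basis}]
The uncountable case is contained in Theorem \ref{hilbert}. Let $k$ be countable, and take $A$ as in Theorem \ref{Example}. If $(A^\circ/\pi)[T_0,T_1,T_2]$ were almost Noetherian, then $A\langle T_0,T_1,T_2\rangle$ would be Noetherian by Proposition \ref{lift}. So one of the rings $A^\circ/\pi$, $(A^\circ/\pi)[T_0]$ and $(A^\circ/\pi)[T_0,T_1]$ is almost Noetherian while its polynomial ring is not.
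\end{proof}

\begin{rmks}
\leavevmode
\begin{enumerate}[(i)]
\item In the same way, one of $A$, $A\langle T_0\rangle$ and $A\langle T_0,T_1\rangle$ is a Noetherian algebra $A'$ with multiplicative norm such that $A'\langle T\rangle$ is not Noetherian.
\item Theorem \ref{Basis} shows that the hypothesis in \cite[section 4]{Bode} that $\A[X,Y]$ be almost Noetherian is automatic when $k$ is uncountable.
\item We do not know whether a \emph{regular} Noetherian Banach algebra over a field with countable residue field must be sheafy.
\end{enumerate}
\end{rmks}

\appendix
\section{A one-dimensional domain which is not strongly Noetherian}

Here $K$ is arbitrary. The following example shows that the rings covered by Theorem \ref{sheafy} need not be strongly Noetherian.

\begin{thm}
There is a Banach $K$-algebra $A$ which is a one-dimensional Noetherian domain, and such that $A\langle T\rangle$ is not Noetherian.
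\end{thm}

Let $F$ be the completion of $K(t_1,t_2,\dots)$ for the Gauss norm. Consider the rings of functions on a disc, an annulus and a circle:
\[
F\langle x\rangle\ \subseteq\ M=F\langle x,\pi/x\rangle\ \subseteq\ M'=F\langle x,x^{-1}\rangle .
\]
The derivations $\partial/\partial t_n$ have norm $1$ on $F\langle x\rangle$ and tend to zero pointwise. They define a bounded derivation
\[
D=\sum_{n\geq1}x^{-n}\frac{\partial}{\partial t_n}:F\langle x\rangle\to M'.
\]
Put $A=D^{-1}(M)$. This is a domain, and a Banach $K$-algebra for the norm $\|f\|=\max(|f|,|Df|_M)$.

\begin{lem}
For every non-zero $g\in A$, the $A$-module $A/gA$ has finite length.
\end{lem}
\begin{proof}
Let $a\in K(t_1,\dots,t_m)$, $n\geq1$ and $N>m+n$. The element $at_Nx^{N-n}$ has Gauss norm $|a|$, and
\[
D(at_Nx^{N-n})\equiv ax^{-n}\pmod{F[x]}.
\]
Summing a convergent series of such elements shows that $D$ maps $F\langle x\rangle$ onto $M'/M$. We thus have an exact sequence of $A$-modules
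\[
0\to A\to F\langle x\rangle\to M'/M\to0 .
\]
The ring $M'/gM'$ is finite-dimensional over $F$ and $M$ is dense in $M'$, so $g$ acts surjectively on $M'/M$. The kernel $N_g$ of this action embeds in $M/gM$, so it is finite-dimensional over $F$. The snake lemma gives
\[
0\to N_g\to A/gA\to F\langle x\rangle/(g)\to0 .
\]
Both outer terms have finite length over $F\langle x\rangle/(g)$, and $A$ surjects onto this ring. Hence they have finite length over $A$.
\end{proof}

\begin{proof}[Proof of the theorem]
By the lemma, $A$ is Noetherian of dimension at most one. It is not a field, as $x$ is not a unit.

Let $C=F\langle x/\pi,\pi/x\rangle$, and let $E=F\langle x/\pi\rangle\oplus C\xi$ with $\xi^2=0$. The bounded homomorphism $f\mapsto f+(Df)\xi$ from $A$ to $E$ extends to
\[
\theta:A\langle T\rangle\to E,\qquad T\mapsto x/\pi.
\]
The elements $h_n=t_n-xt_{n+1}$ satisfy $Dh_n=0$ and $\|h_n\|=1$. So we can define
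\[
z_n=t_n-\sum_{j\geq0}\pi^jh_{n+j}T^j\in A\langle T\rangle .
\]
We have $t_n-\sum_{j<J}x^jh_{n+j}=x^Jt_{n+J}$, and this tends to zero in $F\langle x/\pi\rangle$. Therefore $\theta(z_n)=x^{-n}\xi$. The ideal $(z_1,\dots,z_n)$ is mapped into $x^{-n}F\langle x/\pi\rangle\xi$, which does not contain $\theta(z_{n+1})$. These ideals thus form a strictly increasing chain in $A\langle T\rangle$.
\end{proof}

\end{document}
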